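\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On subspaces defining linear sets of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
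\maketitle

\begin{abstract}
We determine all pairs of $\F_q$-subspaces $U,W$ of $\F_{q^n}^r$ that define the same linear set, for every $q$, $n$, $r$ and every rank. Once the maximum field of linearity is taken as the ground field, a scalar multiple of $W$ is obtained from $U$ by a chain of operations of four explicit types. For maximum rank two types suffice, which solves a problem of Pepe. We also remove the hypothesis $n\le q$ from a theorem of Csajb\'ok, Marino and Pepe on linear sets without points of weight one.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and put $V=\F_{q^n}^r$. A non-zero $\F_q$-subspace $U$ of $V$ defines the \emph{linear set}
\[
L_U=\{\la u\ra_{\F_{q^n}} : u\in U\setminus\{0\}\}\subseteq \PG(r-1,q^n)
\]
of \emph{rank} $\dim_{\F_q}U$. The \emph{weight} of a point $P$ is $\dim_{\F_q}(U\cap P)$. The largest rank for which $L_U$ is not the whole space is $rn-n$, the \emph{maximum rank}. The \emph{maximum field of linearity} of a linear set $L$ is the largest field $\F_{q^s}$, $s\mid n$, such that some $\F_{q^s}$-subspace defines $L$; in \cite{JV} it is called the maximum geometric field of linearity. See \cite{Pol} for background and applications.

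To decide whether two linear sets are equivalent, one has to know all the subspaces that define a given one. The multiples $\lambda U$, $\lambda\in\F_{q^n}^*$, always define $L_U$. Most of what is known beyond this concerns rank $n$ on the line. There the symplectic dual $U^\perp$ also defines $L_U$, and for $n\le4$ there is no further possibility \cite{CsMP}. Linear sets of pseudoregulus type admit other subspaces \cite{CsZ}, and the case $n=5$ is settled in \cite{CsMP5}.

Pepe \cite{Pepe} treated all $n$ by means of principal minors of Dickson matrices. She found two further constructions, the generalized perp and the generalized pseudoregulus type, and stated a classification for $r=2$ and rank $n$. For $r>2$ and maximum rank she showed that the point set determines the weights, dealt with sets having a line section of pseudoregulus type, and left the classification open.

Less is known for smaller ranks. The $h$-scattered linear sets with $h\ge2$ determine their subspace up to equivalence \cite{CsMPZ}. Csajb\'ok, Marino and Pepe \cite{CsMPe} proved that a linear set without points of weight one is linear over a larger field, provided that $n\le q$ or $n$ divides the rank. The restriction on $q$ is still present in the recent work \cite{DDPZ}.

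In this paper we solve the problem with no hypothesis on $q$, $n$, $r$ or the rank. We first describe the constructions. For $d\mid n$, let $\perp$ be the polarity of the alternating form $\Tr_{q^d|q}\det(x,y)$ on $\F_{q^d}^2$.

\begin{definition}
A pair $(U_0,W_0)$ of $\F_q$-subspaces of $\F_{q^d}^2$ is \emph{basic} if it is of one of the following types.
\begin{enumerate}[\upshape(I)]
\item $\dim_{\F_q}U_0=d$ and $W_0=U_0^\perp$.
\item $U_0=\{(x,x^{q^i}):x\in\F_{q^d}\}$ and $W_0=\{(x,x^{q^j}):x\in\F_{q^d}\}$, with $\gcd(ij,d)=1$.
\item $U_0=\F_{q^a}\times\F_{q^b}$ and $W_0=\F_{q^b}\times\F_{q^a}$, with $d=ab$ and $a,b>1$ coprime.
\item There are a divisor $e$ of $d$, $1<e<d$, and $\F_{q^e}$-subspaces $H_-\subset H_+$ of $\F_{q^e}$-dimensions $d/e-1$ and $d/e+1$, such that
\[
H_-\subsetneq U_0\subseteq H_+,\qquad H_+^\perp\subset W_0\subseteq H_-^\perp,\qquad W_0/H_+^\perp=\theta(U_0/H_-).
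\]
Here $\theta:H_+/H_-\to H_-^\perp/H_+^\perp$ is an $\F_{q^e}$-linear isomorphism satisfying $\Tr_{q^d|q^e}\det(x,\theta x)=0$ for all $x$.
\end{enumerate}
A \emph{switch over $\F_{q^d}$} replaces $\psi^{-1}(U_0)$ by $\psi^{-1}(W_0)$, where $(U_0,W_0)$ is basic and $\psi$ is an $\F_{q^d}$-linear map from an $\F_{q^d}$-subspace of $V$ onto $\F_{q^d}^2$.
\end{definition}

The two quotients in (IV) are $2$-dimensional and dual to each other, so $\theta$ exists and is unique up to $\F_{q^e}^*$. Switches of types (I) and (II) are the constructions of \cite{Pepe}. Types (III) and (IV) give examples in other ranks; type (III) shows that the point set need not determine the weights.

Our first theorem reduces the problem to the case in which $\F_q$ is the maximum field of linearity, and the second solves that case.

\begin{theorem}\label{field}
Let $L$ be a linear set with maximum field of linearity $\F_{q^s}$. An $\F_q$-subspace $U$ defines $L$ if and only if $\tilde U=\la U\ra_{\F_{q^s}}$ defines $L$ and $\dim_{\F_q}\tilde U/U<s$. In this case $\dim\tilde U$ depends only on $L$, and some point has weight one with respect to the $\F_{q^s}$-subspace $\tilde U$.
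\end{theorem}

In particular $s$ is at least the minimum weight of a point of $L_U$. This is \cite[Theorem 2]{CsMPe} without the hypothesis $n\le q$.

\begin{theorem}\label{main}
Let $U$ and $W$ be $\F_q$-subspaces of $V$, and let $\F_q$ be the maximum field of linearity of $L_U$. Then $L_U=L_W$ if and only if, for some $\lambda\in\F_{q^n}^*$, the subspace $\lambda W$ is obtained from $U$ by a finite (possibly empty) sequence of switches. The switches can be chosen over a strictly decreasing chain of subfields, with all of them except possibly the last of type {\upshape(IV)}.
\end{theorem}

\begin{corollary}\label{max}
In Theorem \ref{main}, suppose that $n$ divides $\dim_{\F_q}U$, as it does for maximum rank. Then $L_U=L_W$ if and only if some $\lambda W$ is obtained from $U$ by switches of types {\upshape(I)} and {\upshape(II)}. In that case every point has the same weight with respect to $U$ and $W$.
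\end{corollary}

\begin{corollary}\label{unique}
Let $L_U=L_W$ have maximum field of linearity $\F_q$. Then $W$ is a scalar multiple of $U$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $n$ is prime and $L_U$ is not a cone, with possibly empty vertex, over a linear set of rank $n$ of a line;
\item $L_U$ is not contained in a line, and $U$ contains no non-zero $\F_{q^d}$-subspace with $1<d\mid n$.
\end{enumerate}
\end{corollary}

Switches have to be composed even for $r=2$ and maximum rank. Example \ref{ex} gives a pair that falls under none of the five cases of \cite[Theorem 1]{Pepe}, as stated in the arXiv version. Our proofs do not depend on the results of that paper.

The plan is as follows. In Section 2 we attach to $U$ a variety $X_U$, and in Section 3 we prove that $L_U$ and $X_U$ determine each other. Varieties of this kind are called multiview varieties in computer vision, where reconstruction is known for generic data \cite{HS,IMU}. Our data are not generic, and Section 4 provides a structure theorem that needs no such assumption. As in \cite{Pepe}, we use a theorem of Loewy \cite{Loewy} on principal minors. Type (IV) is a counterpart of the cut-transpose operation of \cite{Ahm,CGGR}. The main results are proved in Section 5.

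\section{The geometric and algebraic setting}

Let $\Omega$ be the algebraic closure of $\F_q$. A polynomial is \emph{multiaffine} if it has degree at most one in each variable. By \emph{Moore's lemma} we mean the following consequence of \cite[Lemma 3.51]{LN}: if $z_1,\dots,z_k$ span an $h$-dimensional $\F_q$-space, then any $h$ consecutive terms of the sequence $(z_1^{q^i},\dots,z_k^{q^i})$, $i\in\Z$, form a basis of the span of the whole sequence.

We use the cyclic representation of \cite{Lun} in the following form. Let $u_1,\dots,u_m$ be a basis of $U$, let $\Lambda\supseteq\Omega$ be a field, and put $U(\Lambda)=U\otimes_{\F_q}\Lambda$. The \emph{components} of $x=\sum_j u_j\otimes c_j$ are
\[
x_i=\sum_j c_ju_j^{q^i}\in\Lambda^r\qquad(i\in\Z),
\]
and they depend only on $i$ modulo $n$. This identifies $V(\Lambda)$ with $(\Lambda^r)^n$, and $\lambda\in\F_{q^n}$ acts on $x_i$ as $\lambda^{q^i}$. Two facts follow.
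\begin{enumerate}[(C1)]
\item If $P=\la v\ra$, the vectors $x\in U(\Lambda)$ with $x_i\in\Lambda v^{q^i}$ for all $i$ form $(U\cap P)(\Lambda)$.
\item Let $d\mid n$. If $V$ is regarded as an $\F_{q^d}$-space, the $j$-th component of $x$ is, in suitable coordinates, the tuple $(x_i)_{i\equiv j \bmod d}$. Let $H_+=\la U\ra_{\F_{q^d}}$, and let $H_-$ be the largest $\F_{q^d}$-subspace of $U$. Then $H_+(\Lambda)$ is the direct sum of the projections of $U(\Lambda)$ on these $d$ groups of components, and $H_-(\Lambda)$ is the direct sum of its intersections with them. The summands with $j=0$ are $H_\pm\otimes_{\F_{q^d}}\Lambda$.
\end{enumerate}

Let $X_U\subseteq(\PP^{r-1}_\Omega)^n$ be the closure of the image of the rational map $x\mapsto(\la x_0\ra,\dots,\la x_{n-1}\ra)$ on $\PP(U(\Omega))$. It is irreducible of dimension at most $m-1$.

\begin{lemma}\label{points}
We have $P\in L_U$ if and only if $(P,P^q,\dots,P^{q^{n-1}})\in X_U$.
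\end{lemma}
\begin{proof}
For the ``only if'' part take $x=u\otimes1$ with $P=\la u\ra$. Conversely, the tuples $(P_i)$ for which some non-zero $x\in U(\Omega)$ has $x_i\in P_i$ for all $i$ form a closed set containing $X_U$. Now apply (C1).
\end{proof}

Let $E$ be the space of linear forms over $\Omega$ in indeterminates $c_1,\dots,c_m$, and put $\K=\Omega(c_1,\dots,c_m)$. For a subspace $F$ of $E$, let $k(F)$ be the field generated over $\Omega$ by the quotients of elements of $F$. We identify the differentials of $\K$ with $E\otimes\K$, by $da=a\otimes1$.

A \emph{line} is a $2$-dimensional subspace $N=\la a,b\ra$ of $E$. Put
\[
y_N=b/a,\qquad \omega_N=a\,db-b\,da=a^2dy_N .
\]
The vectors $\omega_N$ define a matroid on the set of lines, and the words independent, rank, circuit, connected and contraction refer to it; see \cite{Ox}. Lines that are independent have algebraically independent $y_N$. Two distinct lines are independent. The lines of any subspace form a connected set, since any three lines of a $3$-dimensional subspace form a circuit.

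For a set $A$ of lines, let $E_A$ be their sum and $\Omega(A)=\Omega(y_N:N\in A)$. The $\omega_N$ lie in the kernel of the multiplication map $E_A\otimes\K\to\K$, so $A$ has rank at most $\dim E_A-1$. We call $A$ \emph{tight} if equality holds. A line that depends on $A$ is contained in $E_A$, and the converse holds if $A$ is tight. The first assertion of the next lemma is the rank formula for a Dilworth truncation, cf.\ \cite{Lov}.

\begin{lemma}\label{tight}
A connected set of lines is tight. If $A$ is tight, then $\Omega(A)=k(E_A)$.
\end{lemma}
\begin{proof}
We may assume $E_A=E$. Let $x:E\to\K$ be an $\Omega$-linear map which, extended to $E\otimes\K$, kills all $\omega_N$, $N\in A$. Then $x$ acts on each $N$ as multiplication by some $\lambda_N\in\K$. The $\K$-linear endomorphism $da\mapsto d(x(a))$, $a\in E$, sends $\omega_N$ to $\lambda_N\omega_N$. The eigenvectors in a circuit have the same eigenvalue. So, if $A$ is connected, $x$ is a multiple of the inclusion $E\to\K$, and $A$ is tight.

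If $A$ is tight, the inclusion spans the solutions of the equations $x(b)=y_Nx(a)$, $N=\la a,b\ra\in A$. Their coefficients lie in $\Omega(A)$, hence so do the quotients of elements of $E$.
\end{proof}

Theorem \ref{field} is trivial if $L$ is a point. So we assume from now on that $L_U$ spans $V$ and $r\ge2$. Let $\bu=\sum_j u_j\otimes c_j\in U(\K)$ be the \emph{generic vector} of $U$. Then $E$ is the dual of $U(\Omega)$, and the coordinates of $\bu_i$ span an $r$-dimensional subspace $M_i$ of $E$, with $\sum M_i=E$. Let $\sigma$ be the automorphism of $\K$ that fixes the $c_j$ and is the $q$-th power map on $\Omega$. It sends $\bu_i$ to $\bu_{i+1}$.

We call $U$ \emph{connected}, respectively \emph{regular}, if the set of lines contained in $M_0,\dots,M_{n-1}$ is connected, respectively tight. Connected subspaces are regular. If $U$ is regular, then $X_U$ has function field $k(E)$ and dimension $m-1$. Regularity means that the equations $x_i\wedge\bu_i=0$, $i\in\Z_n$, have rank $m-1$. By (C1) and specialization, $U$ is regular if $L_U$ has a point of weight one.

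\begin{lemma}\label{saturate}
For $d\mid n$, the variety of the $\F_q$-space $\la U\ra_{\F_{q^d}}$ is the product of the projections of $X_U$ on the $d$ groups of factors $i\equiv j\bmod d$. For some $d$ this product equals $X_U$, and $\la U\ra_{\F_{q^d}}$ is connected as an $\F_{q^d}$-space.
\end{lemma}
\begin{proof}
The first assertion follows from (C2). The lines of each $M_i$ lie in one component of the matroid, and $\sigma$ permutes the components. So the components correspond to the cosets of a subgroup $d\Z_n$. Let $F=\sum_{i\in d\Z_n}M_i$. Each of the $d$ projections has dimension at most $\dim F-1$. On the other hand $\dim X_U$ is at least the rank of the matroid, which is $d(\dim F-1)$ by Lemma \ref{tight}. Hence $X_U$ is the product. By (C2), $F$ and the $M_i$, $i\in d\Z_n$, are the spaces attached to the $\F_{q^d}$-space $\la U\ra_{\F_{q^d}}$.
\end{proof}

\section{Linear sets and their varieties}

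The next proof counts the points of $L_U$ with a lacunary polynomial, in the spirit of R\'edei's method as used in \cite{DV}. This gives a curve lying on both $X_U$ and $X_W$, which we then enlarge one dimension at a time.

\begin{proposition}\label{regular}
If $U$ is regular, then $L_U$ has a point of weight one. If moreover $W$ is regular and $L_W=L_U$, then $X_W=X_U$.
\end{proposition}
\begin{proof}
\emph{Reduction to $r=2$.} Take $\epsilon\in\Omega$ of degree at least $r^2$ over $\F_{q^n}$. Let $\pi$ be the $2\times r$ matrix with columns $(\epsilon^j,\epsilon^{rj})^T$, $0\le j<r$. Its $2\times2$ minors are linearly independent over $\F_{q^n}$. By the Cauchy--Binet formula and Moore's lemma, $x,x'\in\Lambda^r$ are dependent as soon as $\det(\pi^{q^i}x,\pi^{q^i}x')=0$ for all $i$ in one class modulo $n$. For $x,x'\in V$ the equation with $i=0$ suffices.

So $\pi$ embeds $V$ in $\F_{q^n}(\epsilon)^2$, is injective on points and preserves weights. Since $(\pi x)_i=\pi^{q^i}x_i$, the subspace $\pi U$ is regular, and $X_{\pi U}=X_{\pi W}$ implies $X_U=X_W$. Hence we may assume $r=2$. Write $L=L_U$, $\bu_i=(a_i,b_i)$, $y_i=b_i/a_i$ and $\omega_i=\omega_{M_i}$. Primes will denote the objects attached to $W$.

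\smallskip
\emph{Cramer vectors.} If some $\omega_i$ depends on the $h$ preceding ones, applying $\sigma$ shows that these span all the $\omega_j$. Hence any $m-1$ consecutive $\omega_i$ are independent. For an interval $I$ of $m-1$ integers, let $\Gamma_I$ be the solution of
\[
b_i(x)=Y_ia_i(x)\qquad(i\in I)
\]
given by the signed maximal minors of the system. Its coordinates are multiaffine in the indeterminates $Y_i$. At $Y_i=y_i$ it is a non-zero multiple of $\bu$, so $a_k(\Gamma_I)\ne0$ for all $k$. Let $\eta$ be a further indeterminate. Uniqueness of $q$-adic expansions gives:
\begin{enumerate}
\item[(K)] A non-zero multiaffine polynomial stays non-zero when $Y_i$ is replaced by $\eta^{q^i}$ for all $i$ in some set.
\end{enumerate}

\emph{A curve through $L$.} For a variable vector $v$ of length two put $g_j(v)=\det(u_j,v)$. By Moore's lemma the system
\begin{equation}\label{curve}
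\sum_j f_j\,g_j(v)^{q^i}=0\qquad(0\le i\le m-2)
\end{equation}
has rank $m-1$. Solve it with coprime binary forms $f_j(v)$ of a common degree $\delta$, and put $\gamma=\sum u_j\otimes f_j$. The left side of \eqref{curve} is $\det(\gamma_i,v^{q^i})$. So $\gamma(1,\eta)$ is proportional to $\Gamma_{[0,m-2]}(\eta,\eta^q,\dots)$, and by (K) no component $\gamma_k$ is identically zero.

We claim that the form $R=\sum_jf_j^qg_j$ vanishes exactly on $L$, with simple zeros. If $\la v\ra\in\PP^1(\Omega)$ is not in $L$, the $g_j(v)$ are $\F_q$-independent. The non-zero vector $(f_j(v)^q)$ satisfies the equations of the form \eqref{curve} with $1\le i\le m-1$, so $R(v)\ne0$.

Now let $P\in L$ have weight $w$. We may assume that $P=\la(1,0)\ra$ and $u_j=(\alpha_j,0)$ for $j\le w$. Put $v=(1,Y)$. Then $g_j=\alpha_jY$ for $j\le w$, while the values at $Y=0$ of the $g_j$ with $j>w$ are $\F_q$-independent. The $m-w$ equations with $i\ge w-1$ and Moore's lemma show that $Y^{q^{w-1}}$ divides $f_j$ for $j>w$. Dividing the other equations by $Y^{q^i}$, we get
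\[
\sum_{j\le w}f_j(0)\alpha_j^{q^i}=0\qquad(0\le i\le w-2).
\]
The $f_j(0)$ with $j\le w$ are not all zero. (If $w=1$, this is because the equations at $Y=0$ force $f_j(0)=0$ for $j>1$; in this case $Y$ divides these $f_j$, as stated.) By Moore's lemma $\sum_{j\le w}f_j(0)^q\alpha_j\ne0$, and this is the coefficient of $Y$ in $R$. As $R(0)=0$, the claim follows. Therefore
\[
|L|=q\delta+1 .
\]

The computation also shows that $\gamma_k(P)\in P^{q^k}$ for all $k$, and that $\gamma_0(P)=0$ if $w\ge2$. Since $\gamma_0\neq0$ has degree $\delta<|L|$, some point has weight one.

The curve $\gamma'$ has the same degree $\delta$. The form $\det(\gamma_k,\gamma'_k)$ has degree $2\delta<|L|$ and vanishes on $L$. So $\gamma_k$ and $\gamma'_k$ are proportional for all $k$. By Moore's lemma, $m-1$ is the least $k\ge0$ for which $\gamma_k$ is not proportional to $v^{q^k}$. Hence $\dim W=m$.

\smallskip
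\emph{From the curve to the variety.} Let $\Lambda$ be the algebraic closure of $\Omega(\eta)$. For an interval $J$ with $1\le|J|\le m$ put
\[
U_J=\{x\in U(\Lambda): b_i(x)=\eta^{q^i}a_i(x)\text{ for }i\in J\}.
\]
This space has dimension $m-|J|$ by Moore's lemma. If $J\subseteq I$, let $\Gamma_{I,J}$ be obtained from $\Gamma_I$ by setting $Y_i=\eta^{q^i}$ for $i\in J$. By (K) it has no zero component. It parametrizes $\PP(U_J)$ birationally, with inverse $(b_i/a_i)_{i\in I\setminus J}$. Consider the statement
\[
\Delta_k:=\det\big((\Gamma_{I,J})_k,(\Gamma'_{I,J})_k\big)=0\quad\text{for all }k .
\]
It says that the images of $\PP(U_J)$ and $\PP(W_J)$ in $(\PP^1)^n$ have the same closure, so it does not depend on $I$. Raising coefficients to the $q$-th power shifts $I$ and $J$ by one. So the statement depends only on $h=|J|$; call it $(H_h)$. We have proved $(H_{m-1})$, and $(H_1)$ gives $X_U=X_W$.

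Assume $(H_{h+1})$, with $1\le h\le m-2$. Take $I=[0,m-2]$ and $J=[1,h]$, and put $Y_0=\eta+\xi$. By $(H_{h+1})$ for $[0,h]$, the polynomial $\Delta_k$ vanishes at $Y_0=\eta$. Its coefficients involve $\eta$ only through $\eta^q$, so it is divisible by $Y_0^q-\eta^q=\xi^q$. As $\deg_\xi\Delta_k\le2$, this proves $(H_h)$ for $q>2$. For $q=2$ there are two cases.

Suppose $h=m-2$. By $(H_{m-1})$, the spaces $U_{[1,m-1]}$ and $W_{[1,m-1]}$ are spanned by vectors $x$ and $x'$ with proportional components. The value $b_0(x)/a_0(x)$ differs from $\eta$, because $U_{[0,m-1]}=0$. When $Y_0$ takes this value, the two Cramer vectors are multiples of $x$ and $x'$. So $\Delta_k$ has a third root, and $\Delta_k=0$.

Suppose $h\le m-3$, and put $Y_{h+1}=\eta^{q^{h+1}}+\zeta$. By $(H_{h+1})$ for $[1,h+1]$, $\zeta$ divides $\Delta_k$. Regard $\Phi=(\Gamma_{I,J})_k$ and $\Phi'=(\Gamma'_{I,J})_k$ as functions of $\xi,\zeta$, over the field generated by the remaining variables. They are affine in each of $\xi,\zeta$, and by (K) they do not vanish at the origin. The rational maps $\phi,\phi'$ to $\PP^1$ that they define agree on both axes. For $i\in I$, the three-term Pl\"ucker relation gives
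\[
\det\big((\Gamma_I)_k,\partial(\Gamma_I)_k/\partial Y_i\big)=\pm D_iD_k,\qquad
D_j=\det(a_j,\,b_j,\,b_l-Y_la_l: l\in I\setminus\{i\}).
\]
Both factors are multiaffine. So, by (K), $\phi$ depends on $\xi$ if and only if $\phi(\xi,0)$ does, and it depends on $\zeta$ if and only if $\phi(0,\zeta)$ does. The same holds for $\phi'$. If one of these two restrictions is constant, it follows that $\phi=\phi'$.

Otherwise, scale $\Phi'$ so that $\Phi'(0,0)=\Phi(0,0)$. A M\"obius map determines its matrix up to a scalar, so $\Phi'=\Phi$ on both axes. Thus $\Phi'=\Phi+\xi\zeta p$ for a constant vector $p$, and $\det(\Phi,\Phi')=\xi\zeta\det(\Phi,p)$. This is divisible by $\xi^2$, so $\det(\Phi(0,\zeta),p)=0$. Since $\phi(0,\zeta)$ is not constant, $p=0$.
\end{proof}

\begin{theorem}\label{variety}
For any $\F_q$-subspaces $U$ and $W$, we have $L_U=L_W$ if and only if $X_U=X_W$.
\end{theorem}
\begin{proof}
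The ``if'' part is Lemma \ref{points}. For the converse, take $d$ as in Lemma \ref{saturate} and put $H=\la U\ra_{\F_{q^d}}$. Then $X_H=X_U$ has dimension $\dim_{\F_q}H-d$. By Proposition \ref{regular} over $\F_{q^d}$, some point $P$ has $\dim_{\F_q}(H\cap P)=d$. Choose an $\F_q$-subspace $U^*$ of codimension $d-1$ in $H$ in which $P$ has weight one. Then $U^*$ is regular, and $X_{U^*}\subseteq X_H$ are irreducible of the same dimension. So $X_{U^*}=X_U$ and $L_{U^*}=L_U$. Do the same for $W$ and apply Proposition \ref{regular}.
\end{proof}

\section{Spaces of linear forms with common lines}

In this section $E$ and $E'$ are two $\Omega$-subspaces of a field $\K$. Each has a basis of $m$ algebraically independent generators of $\K$, and $k(E)=k(E')$.

A subspace $M$ of $E$ with $\dim M\ge2$ is \emph{common} if $M'=t_MM\subseteq E'$ for some $t_M\in\K^*$. By unique factorization, the \emph{multiplier} $t_M$ is unique up to $\Omega^*$. Hence the sum of two common subspaces that share a line is common. A common line $N$ and its partner $N'$ have the same $y_N$, so the matroid on the common lines is the same for $E$ and $E'$. For a set $A$ of common lines we put $E'_A=\sum_{N\in A}N'$.

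Let $\cP(F)$ be the set of common lines in a subspace $F$. We call $F$ \emph{connected} if $F=E_A$ for a non-empty connected set $A$ of common lines. Then $\cP(F)$ is connected, and by Lemma \ref{tight} the space $F'=E'_A$ has the same dimension as $F$. The sum of two connected subspaces that share a common line is connected.

An \emph{ear} on a tight set $A$ is an independent set $S$ of common lines, $|S|\ge2$, that is a circuit of the contraction by $A$. An ear on a connected subspace $F$ is an ear on $\cP(F)$. If $F_1\subsetneq F$ are connected, then $\cP(F)$ contains an ear on $F_1$. Indeed, take a circuit meeting both $\cP(F_1)$ and its complement in $\cP(F)$; its part outside $\cP(F_1)$ contains an ear.

\begin{lemma}\label{ear}
Let $A$ be a set of common lines which is tight both in $E$ and in $E'$. Let $S$ be an ear on $A$, with lines $\la a_i,b_i\ra$, quotients $y_i=b_i/a_i$ and multipliers $t_i$, $i\in S$. Write $i\sim j$ if $a_i/a_j\in\Omega(S)$.
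\begin{enumerate}[\upshape(a)]
\item $G=E_S\cap E_A$ is common, $S$ is an ear on $G$, and $E_S$ is connected of dimension $\dim G+|S|-1$.
\item $\tau_i=t_i/t_G$ is a rational function of the $y_j$, $j\in S\setminus\{i\}$.
\item If $\tau_i$ involves $y_j$, then $\tau_j$ involves $y_i$, and $i\sim j$.
\item Each class of $\sim$ is tight in $E$ and in $E'$. If there is only one class, then $\dim G=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set formed by $S$ and all the lines of $E_A$ is connected. By Lemma \ref{tight}, $(E_A+E_S)/E_A$ has dimension $|S|-1$. The signed maximal minors of the vectors $b_i-Y_ia_i$ in this quotient are multiaffine polynomials $p_i(Y)$, with $p_i$ not involving $Y_i$. They are non-zero because $S$ is a circuit of the contraction. The multiaffine polynomial
\[
\Theta(Y)=\sum_{i\in S}p_i(Y)(b_i-Y_ia_i)
\]
has coefficients in $E_A$ and vanishes at $Y=y$. It is non-zero because $S$ is independent.

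Every proper subset of the $y_i$ is algebraically independent over $\Omega(A)=k(E_A)$. So the irreducible relation among the $y_i$ over this field involves every variable, and $\Theta$ is a scalar multiple of it. The same construction in $E'$ gives $\Theta'=\sum p_i'(Y)t_i(b_i-Y_ia_i)$. Therefore $\Theta'=t\Theta$ for some $t\in\K^*$.

Let $G_0\subseteq E_S\cap E_A$ be the span of the coefficients of $\Theta$. Then $tG_0\subseteq E'$, and $\dim G_0\ge2$ since the $y_i$ are algebraically independent over $\Omega$. Moreover $\sum p_i(y)\omega_i/a_i\in G_0\otimes\K$, so $S$ is an ear on $G_0$. Thus $S\cup\cP(G_0)$ is connected, and $\dim E_S=\dim G_0+|S|-1$. Comparing dimensions gives $G_0=G$. This proves (a), with $t_G=t$.

The identity $\Theta'=t\Theta$ reads
\[
\sum_i\big(p_i(Y)-\tau_ip'_i(Y)\big)\,a_i\,(y_i-Y_i)=0\quad\text{in }\K[Y].
\]
Differentiating with respect to $Y_i$ at $Y=y$ gives $\tau_i=p_i(y)/p'_i(y)$, which proves (b). Differentiating with respect to $Y_i$ and $Y_j$ gives
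\[
a_i\,p_i'(y)\,\frac{\partial\tau_i}{\partial y_j}+a_j\,p'_j(y)\,\frac{\partial\tau_j}{\partial y_i}=0 .
\]
A quotient of multiaffine polynomials involves a variable exactly when the corresponding derivative is non-zero, so (c) follows.

Let $R$ be a class. Then $k(E_R)\subseteq\Omega(S)$, so every line $N\notin S$ of $E_R$ lies in a circuit $C\subseteq S\cup\{N\}$. By Lemma \ref{tight}, $k(E_C)\subseteq\Omega(S)$, whence $C\setminus\{N\}\subseteq R$. The lines of $S$ contained in $E_R$ belong to $R$ by definition. So every line of $E_R$ depends on $R$, and $R$ is tight. By (b), the classes are the same in $E'$. If $R=S$, then $\dim E_S=|S|+1$, so $\dim G=2$.
\end{proof}

When $A$ is a single line, (b) gives the following. If $N_1,N_2$ are distinct members of a circuit $C$ of common lines, then
\begin{equation}\label{tau}
t_{N_1}/t_{N_2}\in\Omega(C\setminus\{N_1,N_2\}).
\end{equation}
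In particular, for common lines $N_1,N_2$ of a connected subspace $F$, the quotient $t_{N_1}/t_{N_2}$ lies in $k(F)$, and it is constant if it lies in $\Omega(y_{N_1})$.

\begin{definition}
A subspace is \emph{reciprocal} if it has a basis $z_1,\dots,z_k$, $k\ge3$, such that $\rho/z_1,\dots,\rho/z_k\in E'$ for some $\rho\in\K^*$. The $z_i$, up to scalars, are its \emph{vertices}, and the lines $\la z_i,z_j\ra$ are its \emph{edges}. A circuit $C$ of common lines is \emph{closed} if $\cP(E_C)=C$. A \emph{piece} is a common subspace of dimension at least $3$, a reciprocal subspace, or the sum of a closed circuit.
\end{definition}

The edge $\la z_i,z_j\ra$ is common, with multiplier $\rho/(z_iz_j)$. The edges form the cycle matroid of the complete graph, so every piece is connected.

A reciprocal subspace has no other common lines. Indeed, suppose that $\sum\alpha_iz_i$ and $\sum\beta_iz_i$ span a common line, and that its multiplier sends them to $\rho\sum\alpha'_i/z_i$ and $\rho\sum\beta'_i/z_i$. Then the matrix $(\alpha_i\beta'_j-\beta_i\alpha'_j)$ is diagonal and of rank two, so the line is an edge.

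\begin{lemma}\label{triangle}
Let $\{N_1,N_2,N_3\}$ be a circuit of common lines whose sum is not common. Then $N_1=\la z,a\ra$, $N_2=\la z,b\ra$ and $N_3=\la a,b\ra$, with $t_{N_1}a=t_{N_2}b$. The sum is reciprocal, with vertices $z,a,b$.
\end{lemma}
\begin{proof}
The circuit has a $3$-dimensional sum in $E$ and in $E'$. So $N_1\cap N_2=\la z\ra$, and $t_{N_1}a=t_{N_2}b$ for some non-zero $a\in N_1$, $b\in N_2$. The quotient $b/a=t_{N_1}/t_{N_2}$ is not constant, and it lies in $\Omega(y_{N_3})$ by \eqref{tau}. Hence $\la a,b\ra$ depends on $N_3$, so it equals $N_3$. Take $\rho=t_{N_1}az$.
\end{proof}

\begin{lemma}\label{atom}
Suppose that $F$ is connected but not common, and that all its proper connected subspaces are common. Then $\cP(F)$ is a circuit.
\end{lemma}
\begin{proof}
Suppose first that $F$ contains a common subspace $M$ with $\dim M\ge3$. Take $M$ maximal, and let $S\subseteq\cP(F)$ be an ear on $M$. The space $E_S$ is not common, since otherwise $M+E_S$ would be. So $E_S=F$, and $G=M$ in Lemma \ref{ear}. Some $\tau_i$ is not constant, say it involves $y_j$. Then $i$ and $j$ lie in one class $R$, and $t_i/t_j$ is not constant by (b). By (d), $R\ne S$ and $\dim E_R=|R|+1<\dim F$.

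Choose a circuit $C$ with $S\subset C\subseteq S\cup\cP(M)$. Then $C\setminus R$ is an ear on $R$, so $G_R=E_R\cap E_{C\setminus R}$ is common. The relation on $C$ gives $\sum_{l\in R}\mu_l\omega_l\in G_R\otimes\K$ with all $\mu_l\ne0$. As $R$ is independent, $R\cup\cP(G_R)$ is connected. So $E_R$ is a proper connected subspace that is not common, a contradiction.

Hence distinct common lines of $F$ have non-proportional multipliers, and every circuit in $\cP(F)$ has sum $F$. So $\cP(F)$ is a uniform matroid, of rank $h\ge2$ say. If it is not a circuit, take two lines $N_1,N_2$ and a set $B$ of $h$ further lines. By \eqref{tau}, $t_{N_1}/t_{N_2}\in\Omega(B\setminus\{N\})$ for every $N\in B$. Since $B$ is independent, this quotient is constant, again a contradiction.
\end{proof}

\begin{lemma}\label{glue}
Let $F_1,F_2$ be connected subspaces meeting in a common line $\ell$. Suppose that some common line $N\subseteq F_1+F_2$ lies in neither of them. Then there are pieces $Q_1,Q_2$, with $\ell\subset Q_j\subseteq F_j$, such that $Q_1^*+Q_2^*$ is a piece whenever the $Q_j^*$ are pieces with $Q_j\subseteq Q_j^*\subseteq F_j$.
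\end{lemma}
\begin{proof}
Since $F_1+F_2$ is connected, $N$ depends on $\cP(F_1)\cup\cP(F_2)$, and $F_1'\cap F_2'=\ell'$. Choose connected subspaces $G_j\subseteq F_j$, with $\dim G_1+\dim G_2$ minimal, such that $N$ depends on $\cP(G_1)\cup\cP(G_2)$. As $N\subseteq G_1+G_2$, neither $G_j$ equals $\ell$.

Let $B\subseteq\cP(G_2)$ be minimal such that $N$ depends on $\cP(G_1)\cup B$. Then $S=B\cup\{N\}$ is an ear on $G_1$. By minimality, the space $G$ of Lemma \ref{ear} is $G_1$. So $G_1$ is common, and by symmetry so is $G_2$.

If $t_{G_2}/t_{G_1}$ is constant, then $t_{G_j}/t_\ell\in k(F_1)\cap k(F_2)=\Omega(y_\ell)$. By \eqref{tau} this quotient is constant, so the spaces $Q_j=G_j+\ell$ are common. A piece containing $Q_j$ has infinitely many common lines, so it is common. The assertion follows in this case.

Otherwise, note that $t_{G_2}/t_{G_1}$ equals $\tau_i$, up to a constant, for every $i\in B$. By Lemma \ref{ear}(b) it involves no $y_i$ with $i\in B$, so it involves $y_N$. By (c) and (d), $G_1$ is a line, and by symmetry so is $G_2$. Lemma \ref{triangle} gives $G_1=\la z,a\ra$ and $G_2=\la z,b\ra$, with $z\in\ell$ and $t_{G_1}a=t_{G_2}b$. The last element lies in $F_1'\cap F_2'$, so it equals $t_\ell c$ with $c\in\ell$.

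If $c$ were proportional to $z$, then $t_{G_1}/t_\ell=c/a$ would be a non-constant element of $\Omega(y_{G_1})$, against \eqref{tau}. So $\ell=\la z,c\ra$. With $\rho=t_\ell cz$, all of $\rho/z,\rho/c,\rho/a,\rho/b$ lie in $E'$. Put $Q_1=\la z,c,a\ra$ and $Q_2=\la z,c,b\ra$. A piece $Q_j^*$ containing $Q_j$ is reciprocal, has $z,c$ among its vertices, and has the same $\rho$ up to a constant, as the multiplier of $\ell$ shows. Since $Q_1^*\cap Q_2^*=\ell$, the sum is reciprocal.
\end{proof}

Call two pieces \emph{adjacent} if they share a common line. A \emph{decomposition} of $F$ is a finite set $\cD$ of pieces with sum $F$, connected under adjacency, such that
\[
\sum_{Q\in\cD}(\dim Q-2)=\dim F-2 .
\]
Order $\cD$ so that each member after the first is adjacent to an earlier one. The equality says exactly that each such member meets the sum of the earlier ones in a line. So every initial segment is a decomposition of its sum, and this sum is connected.

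A decomposition is \emph{reduced} if the sum of two adjacent members is never a piece. Replacing two such members by their sum turns any decomposition, after finitely many steps, into a reduced one.

\begin{theorem}\label{structure}
Every connected subspace $F$ with $\dim F\ge3$ has a reduced decomposition $\cD$. Every common line and every piece contained in $F$ lies in a member of $\cD$. In particular, $\cD$ is the set of maximal pieces of $F$.
\end{theorem}
\begin{proof}
We first prove the second assertion for any reduced decomposition, by induction on $|\cD|$. Let $Q$ be the last member, let $F_1$ be the sum of the others, and put $\ell=F_1\cap Q$. Every common line lies in $F_1$ or in $Q$. Otherwise, by Lemma \ref{glue} and induction, the sum of $Q$ and some member through $\ell$ would be a piece.

It remains to see that each piece lies in $F_1$ or in $Q$. A common subspace is the union of its lines, so it lies in $F_1\cup Q$, hence in one of the two. If a reciprocal subspace had a vertex outside $F_1$ and a vertex outside $Q$, one of its edges would lie in neither. Finally, let $C$ be a closed circuit lying in neither, and let $C_1$ be the set of its lines outside $Q$. Splitting the relation on $C$ shows that $\ell$ depends on $C_1$. So $\ell\in C$ and $C=C_1\cup\{\ell\}$, which lies in $F_1$, a contradiction.

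We prove existence by induction on $\dim F$. By Lemma \ref{atom}, either $F$ is a piece or it has a proper connected subspace $F_1$ that is not common. In the latter case take $F_1$ maximal, and let $S\subseteq\cP(F)$ be an ear on it. Then $F_2=E_S$ is connected, $F_1+F_2=F$, and $G=F_1\cap F_2$ is common. So $G\neq F_1$ and $F_2\ne F$.

Take reduced decompositions of $F_1$ and $F_2$; they have members $Q_1$ and $Q_2$ containing $G$. If $\dim G=2$, their union is a decomposition of $F$. If $\dim G\ge3$, then $Q_1$, $Q_2$ and $Q_1+Q_2$ are common. We then get a decomposition of $F$ by replacing $Q_1$ and $Q_2$ with their sum.
\end{proof}

It remains to describe closed circuits. Let $\bA$ be a square matrix with index set $C$ and non-zero off-diagonal entries. A \emph{cut} of $\bA$ is a set $R\subset C$, $2\le|R|\le|C|-2$, such that both $\bA[R|C\setminus R]$ and $\bA[C\setminus R|R]$ have rank one. We need the following case of Loewy's theorem.

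\begin{theorem}[\cite{Loewy}]\label{loewy}
Let $\bA$ be a matrix of order at least $4$ over a field, with non-zero off-diagonal entries and without cuts. If $\bA'$ has the same corresponding principal minors as $\bA$, then $\bA'=D\bA D^{-1}$ or $\bA'=D\bA^TD^{-1}$ for an invertible diagonal matrix $D$.
\end{theorem}

For a common line $N=\la a,b\ra$ put
\[
\beta_N=a\otimes t_Nb-b\otimes t_Na\in E\otimes_\Omega E' .
\]
Its image in $E\otimes\K$ is $-t_N\omega_N$. So, on a circuit, a linear relation among the $\beta_N$ is unique up to a scalar if it exists.

A \emph{symmetry} is a pair of automorphisms $\varphi,\varphi'$ of $\K$ that preserve $\Omega$, agree on $k(E)$, and satisfy $\varphi(E)=E$ and $\varphi'(E')=E'$. Then $\varphi(E')$ is a multiple of $E'$. So $\varphi$ permutes the common lines and the pieces, and $\varphi'(N')=\varphi(N)'$.

In the next proof, the treatment of minimal cuts adapts an idea of \cite{CGGR}, and the use of cyclic symmetry follows \cite{Pepe}.

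\begin{lemma}\label{circuit}
Let $C$ be a closed circuit. Suppose that a symmetry permutes $C$ as one cycle, or as one cycle and a fixed point. Then one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $\sum_{N\in C}\kappa_N\beta_N=0$ for some $\kappa_N\in\Omega^*$.
\item There is no fixed point, and either the lines $N$ or the lines $N'$, $N\in C$, are the sides of a polygon with $|C|$ independent vertices, which the symmetry permutes cyclically.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|C|=3$, use Lemma \ref{triangle}. The edge $\la z_i,z_j\ra$ has $\beta=z_i\otimes\rho/z_i-z_j\otimes\rho/z_j$, so (i) holds. Let $|C|\ge4$, with lines $N_i=\la a_i,b_i\ra$, quotients $y_i$ and multipliers $t_i$.

Let $J\subset C$ omit two indices, and let $i$ be one of them. The $|J|$ independent vectors $b_j-y_ja_j$, $j\in J$, lie in the kernel of the multiplication map $E_C\otimes\Omega(J)\to\K$. The images of $a_i,b_i$ are independent over $\Omega(J)$, and $\dim E_C=|J|+2$. So these vectors span the kernel, and the multiaffine polynomial
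\[
D_{i,J}=\det(a_i,\,b_i,\,b_j-Y_ja_j:j\in J)
\]
is non-zero. It follows that $\det(b_j-Y_ja_j:j\in C)\ne0$ as well. The same holds in $E'$.

Hence, for a general choice of the bases of the lines, the $a_j$ form a basis of $E_C$, the $t_ja_j$ form a basis of $E'_C$, and the matrices defined by
\[
b_i=\sum_j\bA_{ij}a_j,\qquad t_ib_i=\sum_j\bA'_{ij}t_ja_j
\]
have non-zero off-diagonal entries. Both $\det(\diag(Y)-\bA)$ and $\det(\diag(Y)-\bA')$ are multiaffine and vanish at $y$, so they are the irreducible relation among the $y_i$. Thus $\bA$ and $\bA'$ have the same principal minors.

If $\bA'=D\bA D^{-1}$, comparing the one-dimensional kernels of $\diag(y)-\bA$ and $\diag(y)-\bA'$ shows that the $t_i$ are proportional. This is impossible, as $C$ is closed. If $\bA'=D\bA^TD^{-1}$, then $\sum D_{ii}^{-1}\beta_{N_i}=0$, which is (i). By Theorem \ref{loewy}, we may therefore assume that both matrices have cuts.

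We have $\dim E_R=|R|+\rank\bA[R|C\setminus R]$. So a set $R$ with $2\le|R|\le|C|-2$ is a cut of $\bA$ exactly when $R$ and $C\setminus R$ are tight in $E$. In particular, the symmetry permutes the cuts. For a cut $R$, the intersection $E_R\cap E_{C\setminus R}$ is a line that depends on both $R$ and $C\setminus R$, so it is not in $C$. If $R$ were also a cut of $\bA'$, this line would be common by Lemma \ref{ear}. Hence $\bA$ and $\bA'$ have no cut in common.

Let $R$ be a minimal cut of $\bA$ with $|R|\ge3$, and let $j\notin R$. The principal submatrix of $\bA$ on $R\cup\{j\}$ has no cut, because the side of such a cut avoiding $j$ would be a smaller cut of $\bA$. By Theorem \ref{loewy}, the same submatrix of $\bA'$ has no cut. A cut of $\bA'$ that splits $R$ would induce one for a suitable $j$. So every cut of $\bA'$ contains $R$ or is disjoint from it. The same holds with the two matrices exchanged.

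Label the lines of the cycle by a cyclic group on which the symmetry acts by translation. There are minimal cuts $R$ of $\bA$ and $R'$ of $\bA'$ that avoid the fixed point and contain $0$. If one of them had size at least $3$, the last paragraph would give $R=R'$. So $R=\{0,h\}$ and $R'=\{0,h'\}$ with $h\ne h'$. A cyclic group has at most one involution, so we may assume that $h$ has order $o\ge3$.

Let $z_j$ span $N_{jh}\cap N_{(j+1)h}$. If $z_0$ and $z_1$ are independent, then $N_{(j+1)h}=\la z_j,z_{j+1}\ra$ for all $j$. These $o$ lines span at most $o$ dimensions, so they are dependent. They are therefore all of $C$, and (ii) holds.

Otherwise $z=z_0$ lies in $N_0$, $N_h$ and $N_{2h}$. Put $J=C\setminus\{0,h\}$. The line $N=(N_0+N_h)\cap E_J$ contains $z$ and differs from $N_0$ and $N_h$. Choose new bases so that $N_0=\la z,b_0\ra$, $N_h=\la z,b_h\ra$ and $N=\la z,b_0+b_h\ra$. Both $y_N=(b_0+b_h)/z$ and $\tau=t_h/t_0$ lie in $\Omega(J)$, by Lemma \ref{tight} and \eqref{tau}. In $\K$ we have
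\[
t_hz=\tau\cdot t_0z,\qquad t_hb_h=\tau(y_N\cdot t_0z-t_0b_0).
\]
So the determinants formed in $E'$ satisfy $D'_{h,J}(y)=-\tau^2D'_{0,J}(y)$. A quotient of multiaffine polynomials that is a square is constant. Hence $\tau$ is constant and $N_0+N_h$ is common, which is impossible as $C$ is closed.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{field}]
A subspace of codimension less than $s$ in $\tilde U$ meets every one-dimensional $\F_{q^s}$-subspace of $\tilde U$. This proves the ``if'' part.

Conversely, let $L_U=L$, and let $W$ be an $\F_{q^s}$-subspace defining $L$. By Theorem \ref{variety}, $X_U=X_W$. The first part of Lemma \ref{saturate} then gives $X_{\tilde U}=X_W$, so $\tilde U$ defines $L$. By the second part, applied over $\F_{q^s}$, and the maximality of $s$, the $\F_{q^s}$-space $\tilde U$ is connected. It has a point of weight one by Proposition \ref{regular}. Finally,
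\[
\dim_{\F_q}\tilde U-s=\dim X_U\le\dim_{\F_q}U-1,
\]
and $X_U$ depends only on $L$.
\end{proof}

\begin{lemma}\label{switch}
A switch preserves the linear set and the rank.
\end{lemma}
\begin{proof}
Clearly $\dim U_0=\dim W_0$ for each type. It suffices to show that $U_0$ and $W_0$ define the same linear set of $\PG(1,q^d)$, since then $\F_{q^d}^*\psi^{-1}(U_0)=\F_{q^d}^*\psi^{-1}(W_0)$.

For (I), every point $P$ satisfies $P^\perp=P$, so $\dim(P\cap U_0^\perp)=\dim(P\cap U_0)$. For (II), both sets consist of the points $\la(1,x^{q-1})\ra$, $x\neq0$. For (III), both consist of $\la(0,1)\ra$ and the points $\la(1,xy)\ra$ with $x\in\F_{q^a}$, $y\in\F_{q^b}$. For (IV), $L_{U_0}$ is the union of the sets $L_H$, where $H=H_-+\F_{q^e}u$ and $u\in U_0\setminus H_-$. Since $H^\perp/H_+^\perp=\F_{q^e}\theta(u)$, the set $L_{W_0}$ is the union of the $L_{H^\perp}$. Now apply (I) to each $H$.
\end{proof}

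\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part is Lemma \ref{switch}. We prove the rest by induction on $n$, the case $n=1$ being trivial. Let $n>1$ and $L=L_U=L_W$.

Suppose that, after a rescaling, two subspaces defining $L$ also define the same linear set of $\PG(V,\F_{q^d})$ for a proper divisor $d$ of $n$. That linear set has maximum field of linearity $\F_q$, because $L$ has. So the induction hypothesis joins the two subspaces by switches over subfields of $\F_{q^d}$. We shall say that such a pair \emph{descends}.

\smallskip
\emph{Normalization.} If $H$ is an $\F_{q^n}$-subspace of $U$, then $W+H$ defines $L$, so $H\subseteq W$ by Theorem \ref{field}. The same holds with $U$ and $W$ exchanged. Factoring out $H$ preserves the hypotheses, and switches lift from the quotient. So we may assume that $L$ spans $V$ and that $U$ contains no non-zero $\F_{q^n}$-subspace. By (C2), any $n-1$ of the spaces $M_i$ then have sum $E$.

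By Lemma \ref{saturate}, $U$ and $W$ are connected, and $X_U=X_W$ by Theorem \ref{variety}. Let $\bw$, $E'$, $\sigma'$ be the objects attached to $W$. Both $k(E)$ and $k(E')$ are the function field of $X_U$. We extend this identification to the fields generated by $E$ and $E'$, which are simple transcendental extensions of it. We are now in the setting of Section 4, with
\[
\bw_i=t_i\bu_i\qquad(t_i\in\K^*).
\]
The $M_i$ are common, $E$ is connected, $(\sigma,\sigma')$ is a symmetry, and $\sigma(t_i/t_j)=t_{i+1}/t_{j+1}$.

The $h$ with $t_h/t_0\in\Omega$ form a subgroup $d\Z_n$. Suppose that $d<n$, and put $\mu=t_d/t_0$. Then $\mu^{1+q^d+\dots+q^{n-d}}=1$, so $\mu=\lambda^{q^d-1}$ with $\lambda\in\F_{q^n}^*$. After replacing $W$ by $\lambda^{-1}W$ we have $t_{i+d}=t_i$ for all $i$. By (C2), $U$ and $W$ have the same variety when $V$ is regarded over $\F_{q^d}$. By Lemma \ref{points} the pair descends.

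So we may assume that the $t_i$ are pairwise non-proportional. Then $\dim E\ge3$, and we apply Theorem \ref{structure} to $E$.

\smallskip
\emph{Case 1: $E$ is a piece.} It is not common, so it has finitely many common lines, and $r=2$.

Suppose first that $E$ is reciprocal. The $M_i$ are the edges of a connected graph on its $m$ vertices, with all degrees at least two. The map $\sigma$ permutes the vertices, and $\sigma^n$ fixes each of them. So we may choose coordinates in $V$ such that $\bu_0=(z,\tilde z)$, where $z$ and $\tilde z$ are vertices. As $\sigma$ is transitive on the edges, it has one or two orbits on the vertices. With one orbit, the graph is a polygon; this case is treated below.

With two orbits, of lengths $a$ and $b$, the graph is connected only if $a$ and $b$ are coprime. Then $n=ab$, $m=a+b$ and $a,b>1$. Rescaling the coordinates, we get $\sigma^az=z$ and $\sigma^b\tilde z=\tilde z$, so $U=\F_{q^a}\times\F_{q^b}$. The vector $\bw_0$ is a constant multiple of $(\rho/\tilde z,\rho/z)$, so in the same way $W=\alpha\F_{q^b}\times\alpha'\F_{q^a}$ with $\alpha,\alpha'\in\F_{q^n}^*$. From $L_W=L_U$ we get $\alpha'/\alpha\in\F_{q^a}^*\F_{q^b}^*$. Hence $W$ is a multiple of $\F_{q^b}\times\F_{q^a}$, which is type (III).

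Suppose next that $E$ is the sum of a closed circuit. The $M_i$ form a connected set, so they are the whole circuit, and $m=n$. Apply Lemma \ref{circuit}. The tensor $\beta_{M_i}$ is the bilinear form $\det(x_i,x'_i)$ on $U(\Omega)\times W(\Omega)$. In case (i), the uniqueness of the relation gives $\kappa_{i+1}=c\kappa_i^q$ for a constant $c$, and rescaling the relation we may take $c=1$. Then $\kappa_i=\kappa^{q^i}$ with $\kappa\in\F_{q^n}^*$. So $\Tr_{q^n|q}(\kappa\det(u,w))=0$ on $U\times W$, that is, $\kappa W=U^\perp$. This is type (I).

It remains to treat a polygon; by symmetry we may assume that it lies in $E$. We can choose coordinates with $\bu_0=(z,\sigma^hz)$ and $\gcd(h,n)=1$. Then $U=\{(x,x^{q^h})\}$, and $X_U$ has equation $\prod Y_i=1$. As $\la(0,1)\ra\notin L$, the subspace $W$ is the graph of a $q$-polynomial. Its Dickson matrix $\bA'$ satisfies $\det(\diag(Y)-\bA')=\prod Y_i-1$, since this determinant vanishes on $X_W$. So $\bA'$ is invertible and all its proper principal minors vanish.

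A shortest cycle in the directed graph of the non-zero entries of $\bA'$ has no chord, so it gives a non-zero principal minor. Hence it has length $n$, and there is no other arc. Thus $W=\{(x,\mu x^{q^j})\}$ with $\gcd(j,n)=1$. Since $\la(1,\mu)\ra\in L$, we have $\mu=\nu^{q^j-1}$ for some $\nu\in\F_{q^n}^*$. Then $\nu W=\{(x,x^{q^j})\}$, which is type (II).

\smallskip
\emph{Case 2: $E$ has several maximal pieces.} Let $Q$ be the last member of the reduced decomposition, let $F$ be the sum of the others, and put $\ell=Q\cap F$. Let
\[
S=\{i\in\Z_n:M_i\not\subseteq F\}.
\]
Any $n-1$ of the $M_i$ span $E$, so $|S|\ge2$. By Theorem \ref{structure}, $i\in S$ exactly when $Q$ is the only maximal piece containing $M_i$. So $Q$ is not common, and $r=2$.

Since $\sigma$ permutes the maximal pieces, $S$ is equal to or disjoint from each of its translates. Replacing $Q$ by a conjugate, we get $S=d\Z_n$ with $1<d<n$, and $\sigma^d$ fixes $Q$ and $\ell$. We identify $i$ with the line $M_i$. Some circuit in $\Z_n$ meets both $S$ and its complement $S^c$. Splitting its relation shows that $\ell$ depends on $S$ and on $S^c$.

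If $Q$ is the sum of a closed circuit, this circuit is therefore $S\cup\{\ell\}$. If $Q$ is reciprocal, the edges in $S$ contain a path joining the two ends of $\ell$. By transitivity, every edge in $S$ has exactly one end on $\ell$. So the path has two edges, through a vertex $z\notin\ell$, and these two edges form a coset of the subgroup of order two. In this case we replace $S$ by this coset, replace $Q$ by $\ell+\la z\ra$, and add the other vertices to $F$.

In either case, after a shift, $S=d\Z_n$ with $1<d<n$, the set $S\cup\{\ell\}$ is a closed circuit, and $\sigma^d$ fixes $\ell$. Moreover $Q'\cap F'=\ell'$ by dimension, so
\begin{equation}\label{cut}
E_S\cap E_{S^c}=\ell,\qquad E'_S\cap E'_{S^c}=\ell'.
\end{equation}

Lemma \ref{circuit}, applied to $\sigma^d$, gives a relation $\sum_{i\in S}\kappa_i\beta_{M_i}+\kappa_\ell\beta_\ell=0$. As in Case 1, we may take $\kappa_i=\kappa^{q^i}$ with $\kappa\in\F_{q^n}^*$. Replacing $W$ by $\kappa W$, we may assume $\kappa=1$.

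Let $H_+$ be the $\F_{q^d}$-span of $U$ and $H_-$ the largest $\F_{q^d}$-subspace of $U$. Define $H'_\pm$ in the same way from $W$. By (C2) and \eqref{cut}, $H_+\otimes_{\F_{q^d}}\Omega$ is the dual of $E_S$, and $H_-\otimes_{\F_{q^d}}\Omega$ is the annihilator of $\ell$ in it. So $H_\pm$ have $\F_{q^d}$-dimensions $n/d\pm1$, and the same holds for $H'_\pm$.

The form $\Tr_{q^n|q^d}\det$ on $H_+\times H'_+$ extends to $\sum_{i\in S}\det(x_i,x'_i)=-\kappa_\ell\beta_\ell$. Hence its left and right kernels are $H_-$ and $H'_-$. By dimension,
\[
H'_+=H_-^\perp,\qquad H'_-=H_+^\perp .
\]
Define $U_1\supset H'_-$ by $U_1/H'_-=\theta(U/H_-)$. Then $(U,U_1)$ is a basic pair of type (IV) in $\F_{q^n}^2$.

Let $\bar\bu$ and $\bar\bw$ be the images of $\bu$ and $\bw$ in the $2$-dimensional $\F_{q^d}$-spaces $H_+/H_-$ and $H'_+/H'_-$. For each $j$ we have $\sum_{i\equiv j\bmod d}\det(\bu_i,\bw_i)=0$. So the $j$-th components of $\bar\bu$ and $\bar\bw$ are orthogonal, which means that those of $\theta\bar\bu$ and $\bar\bw$ are proportional. Thus $U_1/H'_-$ and $W/H'_-$ have the same variety over $\F_{q^d}$. By Lemma \ref{points} we get $\F_{q^d}^*U_1=\F_{q^d}^*W$, so the pair $(U_1,W)$ descends. This completes the induction.
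\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
In a switch over $\F_{q^d}$ the dimension of $U_0$ is now a multiple of $d$. This excludes type (III), where $a+b<ab$. In type (IV) it forces $\dim U_0=d$, so $\dim_{\F_q}U_0/H_-=e$. Then $U_0^\perp/H_+^\perp$ is the image under $\theta$ of the perp of $U_0/H_-$ for the form $\Tr_{q^d|q}\det(x,\theta y)$. Hence $W_0$ is obtained from $U_0^\perp$ by a switch of type (I) over $\F_{q^e}$.

For the weights, let $B$ be the domain of $\psi$. The weight of $P$ with respect to $\psi^{-1}(U_0)$ is
\[
\dim(P\cap\ker\psi)+\dim\big(U_0\cap\psi(P\cap B)\big).
\]
In types (I) and (II), $U_0$ and $W_0$ meet each $\F_{q^d}$-subspace of $\F_{q^d}^2$ in the same dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{unique}]
Switches over $\F_q$ change nothing. So, if $W$ is not a multiple of $U$, then $U=\psi^{-1}(U_0)$ for a switch over some $\F_{q^d}$ with $d>1$. In case (a) we have $d=n$ and the type is (I) or (II), so $L_U$ is a cone over $L_{U_0}$. In case (b) we have $\ker\psi=0$, so $L_U$ lies in a line.
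\end{proof}

We close with the example announced in the Introduction.

\begin{example}\label{ex}
Let $n=6$, $r=2$ and $\bar x=x^{q^3}$. Take $\xi\in\F_{q^6}\setminus\F_{q^3}$ and put
\[
T=\{x+\xi x^q:x\in\F_{q^3}\},\qquad U=\F_{q^3}\times T,\qquad W=\bar T\times\F_{q^3}.
\]
Since $t\bar t\in\F_{q^3}$, we have $L_U=L_W$. The points $\la(1,t)\ra$, $0\neq t\in T$, have weight one. As the rank is $n$, Theorem \ref{field} shows that the maximum field of linearity is $\F_q$. The point $\la(1,0)\ra$ has weight $3$, so the set is not of pseudoregulus type.

The space $\bar T$ spans $\F_{q^6}$ over $\F_{q^3}$. Looking at $\la(1,0)\ra$, we see that $\F_{q^3}^*W\ne\lambda\F_{q^3}^*U$ for every $\lambda$. So $W$ is not a multiple of $U$, nor of a subspace obtained from $U$ by a switch over $\F_{q^3}$. Switches over $\F_{q^2}$ give only multiples of $U$.

Finally, suppose that $\lambda W=U^\perp$. Orthogonality of $\F_{q^3}\times0$ and $0\times\lambda\F_{q^3}$ gives $\bar\lambda=-\lambda$. Orthogonality of $0\times T$ and $\lambda\bar T\times0$ then gives $\Tr_{q^3|q}(\mu(yx^q-xy^q))=0$ for all $x,y\in\F_{q^3}$, where $\mu=\lambda(\xi-\bar\xi)\ne0$. This means that $\mu x^q=(\mu x)^{q^2}$ for all $x\in\F_{q^3}$, which is false. So no single switch of type (I) or (II) leads from $U$ to a multiple of $W$.
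\end{example}

\end{document}
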